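# Non-convergence for parabolic variational inequalities with analytic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the convergence theorem of L. Simon does not extend to obstacle and thin-obstacle problems for systems. On the flat two-torus, and on the hemisphere, we construct uniformly elliptic real analytic functionals whose gradient flow under the constraint $u\ge0$ has an open set of bounded solutions that accumulate on a whole circle of minimizers. The constrained Łojasiewicz inequality of Colombo, Spolaor and Velichkov therefore fails for these functionals, with every exponent and every desingularizing function. We also obtain minimizers of a three-dimensional thin-obstacle system which satisfy a monotonicity formula and have a circle of blow-ups at one point.

## 1. Introduction

Let $\mathcal F$ be an integral functional on a compact manifold $\mathcal M$, and let $\mathcal K$ be a closed convex set of $H^1$ maps. The gradient flow of $\mathcal F$ in $\mathcal K$ is the parabolic variational inequality

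$$
\begin{cases}\big(X'(t)+\nabla\mathcal F(X(t))\big)\cdot\big(Y-X(t)\big)\ge0&\text{for all }Y\in\mathcal K\text{ and a.e. }t>0,\\ X(0)=X_0\in\mathcal K.\end{cases}\tag{1.1}
$$

Here $\nabla\mathcal F(X)\cdot Y$ is the first variation, and $X'$ is paired in $L^2$. Solutions belong to $H^1_{loc}([0,\infty);L^2)$ and take values in $\mathcal K$. We write $\|\cdot\|$ for the norm of $L^2(\mathcal M)$.

For analytic elliptic functionals without constraint, scalar or vector valued, Simon [S] proved that a precompact trajectory has a single limit. His method also gives the uniqueness of tangent maps with an isolated singularity. Colombo, Spolaor and Velichkov [CSV] began to extend this theory to obstacles. They introduced the *constrained Łojasiewicz inequality*

$$
\big(\mathcal F(X)-\mathcal F(\varphi)\big)_+^{1-\gamma}\le C\|\nabla\mathcal F(X)\|_{\mathcal K},\qquad \|\nabla\mathcal F(X)\|_{\mathcal K}:=\sup_{Y\in\mathcal K\setminus\{X\}}\frac{\big(\nabla\mathcal F(X)\cdot(X-Y)\big)_+}{\|X-Y\|},\tag{1.2}
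$$

for $X$ near a critical point $\varphi$. They deduced from it the convergence of (1.1) and a logarithmic epiperimetric inequality. They verified it for convex problems, and at explicit critical points of certain quadratic functionals.

This leaves a basic question. *For an obstacle or a thin-obstacle constraint, does the analyticity of $\mathcal F$ imply (1.2), or at least the convergence of the flow?* We prove that the answer is negative, already for semilinear systems in two variables.

Section 2 contains an abstract criterion for non-convergence. Its main hypothesis is that the minimal energy of a convex obstacle problem oscillates as a function of the load. We find this oscillation for a problem on the circle in Section 3, and transfer it to the obstacle and thin-obstacle problems in Section 4. The main results are proved in Section 5.

### 1.1. Polyhedral constraints and spirals

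In finite dimension, (1.2) holds for every analytic function on a polyhedron [BDL]. The set $\{u\ge0\}$ is an infinite-dimensional orthant, so one might expect the same for obstacles. In finite dimension, non-convergence requires data which are not analytic, as in the following variant of a classical example [PM].

**Example 1.1.** For $\rho>0$ and an angle $\vartheta$, let
$$F(\rho,\vartheta)=\rho^{12}\big(\eta+1-\cos(\vartheta-\log\rho)\big),$$
with $\eta>0$ very small. The graph of $F$ has a valley which winds infinitely often around $\{\rho=0\}$. The ridge beside each turn is higher than the floor of the previous turn. Hence, along a curve on which $F$ decreases and $\rho\to0$, the angle cannot converge.

We will show that an obstacle can produce such a function out of analytic data.

### 1.2. The obstacle problem

Inequalities between vectors are meant componentwise. Set $\mathbf n=(1,1,1)/\sqrt3$. We identify $\mathbb R^3$ isometrically with $\mathbb R\mathbf n\oplus\mathbb C$, writing $u=\xi\mathbf n+w$ when
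$$u_j=\tfrac1{\sqrt3}\,\xi+\sqrt{\tfrac23}\,\operatorname{Re}\big(w\,e^{-2\pi ij/3}\big),\qquad j=1,2,3.$$

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ the unknown is $X=(u,a)$, with $a\in\mathbb C$ and $u=(u^1,u^2,u^3)\in\mathbb R^3\times\mathbb R^3\times\mathbb R$. For small $\mu>0$ we define

$$
Q_{\rm ob}(u)=\int_{\mathbb T^2}|\nabla u|^2-\frac{\mu^2}8|\nabla\xi^1|^2+\mu\operatorname{Re}\Big(\overline{(\partial_1-i\partial_2)w^1}\,(\partial_1+i\partial_2)w^2\Big),
$$
$$
\mathcal K_{\rm ob}=\{(u,a)\in H^1(\mathbb T^2):\ u\ge0\text{ in }\mathbb T^2\}.
$$

### 1.3. The thin-obstacle problem

On the upper hemisphere $\mathbb S^+\subset\mathbb R^3$ the unknown is $X=(u,a)\in\mathbb R^3\times\mathbb C$. We perturb the Dirichlet integral by a null Lagrangian:

$$
Q_{\rm th}(u)=\int_{\mathbb S^+}|\nabla u|^2+2\kappa\,\mathcal J(u),\qquad \mathcal J(u)=\frac x{|x|}\cdot\big(\nabla\operatorname{Re}w\times\nabla\operatorname{Im}w\big),
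$$
$$
\mathcal K_{\rm th}=\{(u,a)\in H^1(\mathbb S^+):\ u\ge0\text{ on }\partial\mathbb S^+\}.
$$

In both settings the functional has the form

$$
\mathcal F(u,a)=\frac12Q(u)+\int_{\mathcal M}\Big(\frac12|\nabla a|^2+W(x,u,a)\Big).\tag{1.3}
$$

Its integrand is uniformly convex in the gradient. Its principal part tends to the Dirichlet integral as $\mu,\kappa\to0$.

### 1.4. Main results

**Theorem 1.2** (Non-convergence for the parabolic obstacle and thin-obstacle problems). *Let $(Q,\mathcal K)$ be either $(Q_{\rm ob},\mathcal K_{\rm ob})$ with $\mu>0$ small, or $(Q_{\rm th},\mathcal K_{\rm th})$ with $\kappa\neq0$ small. There is a real analytic $W$, affine in $u$ and rational in $a$, with the following properties.*

*(i) $\mathcal F\ge0$ on $\mathcal K$, and its zero set is a circle $\mathcal S=\{(u_0,a): a\text{ constant},\ |a|=1\}$.*

*(ii) There is a relatively $H^1$-open set $\mathcal U\subset\mathcal K$, whose closure contains $\mathcal S$, such that (1.1) has a unique global solution for every $X_0\in\mathcal U$. This solution is bounded in $H^1$, its $H^1$ distance from $\mathcal S$ tends to zero, and its $\omega$-limit set is all of $\mathcal S$.*

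Solutions independent of the additional variables give non-convergent examples on $\mathcal M\times\mathbb T^{d-2}$, for every $d\ge2$.

**Corollary 1.3** (Failure of the constrained Łojasiewicz inequality). *For these functionals, (1.2) fails at every $\varphi\in\mathcal S$ and for every $\gamma\in(0,1/2]$. More generally, there is no increasing $\Psi\in C([0,1))\cap C^1((0,1))$ such that*
$$\Psi'(\mathcal F(X))\,\|\nabla\mathcal F(X)\|_{\mathcal K}\ge1$$
*for all $X\in\mathcal K\setminus\mathcal S$ in an $H^1$-neighborhood of $\varphi$.*

For the elliptic counterpart, take $W$ from the thin case of Theorem 1.2. On the half-ball $B_1^+\subset\mathbb R^3$, set
$$
\mathcal G(X)=\int_{B_1^+}\Big(\frac12|\nabla X|^2+\kappa\,\mathcal J(u)+\frac1{|x|^2}W\Big(\frac x{|x|},X\Big)\Big)dx,\qquad X_r(x)=X(rx).
$$

**Theorem 1.4** (Non-uniqueness of blow-ups). *Let $X_0\in\mathcal U$. Then $\mathcal G$ has a minimizer among the maps $X\in H^1(B_1^+)$ with trace $X_0$ on $\mathbb S^+$ and $u\ge0$ on $\{x_3=0\}$. For every minimizer:*

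*(i) $r\mapsto\mathcal G(X_r)$ is non-decreasing and tends to zero as $r\to0$;*

*(ii) every sequence $X_{r_n}$ with $r_n\to0$ has a subsequence converging in $H^1(B_1^+)$;*

*(iii) the limits are exactly the $0$-homogeneous extensions of the points of $\mathcal S$.*

*In particular, no logarithmic epiperimetric inequality holds at any point of $\mathcal S$.*

Non-convergent flows and non-unique tangent maps are classical for data which are only $C^\infty$; see Poláčik–Rybakowski [PR] and White [Wh]. We borrow from such examples the idea of a spiral valley. For analytic data, Simon's theory has been extended to smooth constraints of finite codimension [Ru] and to one-phase cones with an isolated singularity [ESV, CV2]. For thin obstacles, uniqueness of blow-ups at odd frequencies was obtained in [SY, CV1]. The difficulty of applying the method to obstacles is also noted in [AE]. We know of no earlier counterexample for an obstacle problem with analytic data.

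The oscillation comes from the exponent $\frac12-i\beta$ of a linear mixed boundary value problem. Such exponents are well known for punches and interface cracks in elasticity [Mu, Wi]. So are the small contact zones which they create, and the link between the size of a zone and the phase of the load [Co, Ri]. We prove a $C^1$ expansion for the energy of a zone of this kind, and we use it to build the valley.

Our examples are systems, and this is essential to the method, since $\beta=0$ when $\kappa=0$. We do not settle the question for a scalar unknown. In particular, Theorem 1.4 makes no claim about blow-ups in the scalar Signorini problem.

## 2. A criterion for non-convergence

In this section $\mathcal M$, $Q$ and $\mathcal K$ are as in Subsection 1.2 or 1.3. We write $\mathcal K=\mathcal C\times H^1(\mathcal M;\mathbb C)$, and $Q(\cdot,\cdot)$ for the bilinear form of $Q$. A bar over a function on $\mathcal M$ denotes its mean.

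### 2.1. The convex problem

Let $f$ be an analytic vector function and $G$ an analytic matrix function on $\mathcal M$. For $\lambda$ in a Euclidean space, set
$$
J_\lambda(u)=\frac12Q(u)-\int_{\mathcal M}(f+G\lambda)\cdot u,\qquad E(\lambda)=\inf_{\mathcal C}J_\lambda,\qquad\Delta_\lambda=J_\lambda-E(\lambda).
$$
Our first assumption gives coercivity.

**(CO)** Every component of $f$ has negative mean.

**Lemma 2.1.** *For small $\lambda$, the functional $J_\lambda$ has a unique minimizer $u_\lambda\in\mathcal C$, and*
$$
\tfrac12Q(u-u_\lambda)\le\Delta_\lambda(u),\qquad\|u-u_\lambda\|_{H^1}\le C\big(\Delta_\lambda(u)^{1/2}+\Delta_\lambda(u)\big)\quad\text{for }u\in\mathcal C.\tag{2.1}
$$
*The map $\lambda\mapsto u_\lambda\in H^1$ is Lipschitz, and $\nabla E(\lambda)=-\int G^Tu_\lambda$.*

*Proof.* On $\mathcal C$ we have $\bar u_j\ge-C\|\nabla u\|$. By (CO), $J_\lambda(u)\ge c\|\nabla u\|^2+c|\bar u|-C$. So minimizers exist and are uniformly bounded in $H^1$.

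Let $v=u-u_\lambda$ and $\tau=J_\lambda'(u_\lambda)$, and let $\mathbf e_j$ be the standard basis. Then
$$\Delta_\lambda(u)=\tfrac12Q(v)+\sum_j\tau(v_j\mathbf e_j).$$
Each term is non-negative, because $u_\lambda+v_j\mathbf e_j\in\mathcal C$. Since $\tau(\mathbf e_j)\ge c$, Poincaré's inequality gives $c|\bar v_j|\le\tau(v_j\mathbf e_j)+C\|\nabla v\|$. This proves (2.1) and uniqueness. The Lipschitz bound follows from (2.1) and
$$\Delta_\lambda(u_{\lambda'})+\Delta_{\lambda'}(u_\lambda)=\int G(\lambda-\lambda')\cdot(u_\lambda-u_{\lambda'}).$$
The same identity then gives $\Delta_{\lambda'}(u_\lambda)=O(|\lambda-\lambda'|^2)$, hence the formula for $\nabla E$. ∎

**Definition 2.2.** A *spiral cubic* is a function $P\in C^1(\mathbb C)$ which is not constant on the unit circle and satisfies, for some real $\beta\ne0$,
$$P(\ell^{1+i\beta}k)=\ell^3P(k)\qquad\text{for all }\ell>0,\ k\in\mathbb C.\tag{2.2}$$

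We make two more assumptions, of orthogonality and of oscillation.

**(OR)** $G^Tu_0\equiv0$ on $\mathcal M$.

**(OS)** There are a spiral cubic $P$, a quadratic form $q$, an integer $N$, an even integer $L$ with $12\le L\le4N-4$, and a polynomial map $\Lambda(\rho,\omega)$ on $\mathbb R\times\mathbb C$, divisible by $\rho^N$, such that
$$(E+q)(\Lambda(\rho,\omega))=E(0)+\rho^{L-12}P(\rho^4\omega)+\mathcal R(\rho,\omega).$$
Here $|\mathcal R|+|\rho\,\partial_\rho\mathcal R|+|\nabla_\omega\mathcal R|=o(\rho^L)$ as $\rho\to0$, uniformly for $|\omega|\le1$.

### 2.2. The functional

Set
$$p(\theta)=P(e^{i\theta}),\qquad\eta=\tfrac14e^{-\pi L/|\beta|}(\max p-\min p),\qquad p_\eta=p-\min p+\eta.$$
For a small $\varepsilon>0$ and $a\in\mathbb C$, define
$$
\rho(a)=\varepsilon\,\frac{|a|^2-1}{|a|^2+1},\qquad\omega(a)=\frac{2a}{1+|a|^2},\qquad\lambda(a)=\Lambda(\rho(a),\omega(a)),
$$
$$
V(a)=q(\lambda(a))-E(0)+\rho^L\big(\eta-\min p+2(1-|\omega|^2)\max|p|\big).
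$$
We let $\mathcal F$ be the functional (1.3) with

$$W(x,u,a)=-\big(f(x)+G(x)\lambda(a)\big)\cdot u+|\mathcal M|^{-1}V(a).\tag{2.3}$$

Its *reduced energy* is $F(a)=E(\lambda(a))+V(a)$. Thus $\mathcal F(u_{\lambda(a)},a)=F(a)$ for constant $a$.

Constants do not depend on $\varepsilon$ until it is fixed in the proof of Lemma 2.5. We have $|D^j\lambda|\le C|\rho|^{N-j}\le C\varepsilon$ for $0\le j\le3$, and $|D^jV|\le C\varepsilon$ for $1\le j\le3$.

**Lemma 2.3.** *If $\varepsilon$ is small, then $c\rho^L\le F\le C\rho^L$ on $\mathbb C$. For fixed $\varepsilon$ and $\vartheta=\arg a$ we have, as $\rho\to0$,*
$$F=\rho^L\big(p_\eta(\vartheta-4\beta\log|\rho|)+o(1)\big)\qquad\text{and}\qquad|\nabla F|\ge c\rho^L.\tag{2.4}$$

*Proof.* By (2.2), $P(k)=|k|^3p(\arg k-\beta\log|k|)$. Hence
$$F=\rho^L\Big(|\omega|^3p\big(\vartheta-\beta\log(\rho^4|\omega|)\big)-\min p+\eta+2(1-|\omega|^2)\max|p|\Big)+\mathcal R.$$
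The bracket is at least $\eta$, because $1-|\omega|^3\le2(1-|\omega|^2)$. Since $|\rho|\le\varepsilon$ and $|\omega|^2=1-\rho^2/\varepsilon^2$, the first two claims follow.

Near the unit circle, $(\rho,\vartheta)$ are coordinates and the vector field $Z=\rho\,\partial_\rho+4\beta\,\partial_\vartheta$ is bounded. We have $Z(\rho^4\omega)=4(1+i\beta)\rho^4\omega+O(\rho^6)$. By (2.2), $DP(k)[(1+i\beta)k]=3P(k)$ and $|DP(k)|\le C|k|^2$. Therefore $ZF=LF+o(\rho^L)$, which gives the last claim. ∎

For $X=(u,a)\in\mathcal K$ we use the notation
$$\rho_*=\rho(\bar a),\qquad\lambda_*=\lambda(\bar a),\qquad b=\|\nabla a\|,\qquad\mathcal D(X)=\Delta_{\lambda_*}(u)+\tfrac12b^2.$$

**Lemma 2.4.** *For every $X\in\mathcal K$,*
$$|\mathcal F(X)-F(\bar a)-\mathcal D(X)|\le C\varepsilon\,\mathcal D(X)+C|\rho_*|^{4N-3}.\tag{2.5}$$

*Proof.* Taylor's formula and the inequality $\|a-\bar a\|_{L^4}\le Cb$ give
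$$\|\lambda(a)-\lambda_*\|\le C\varepsilon\min\{1,b\},\qquad\|\lambda(a)-\lambda_*\|\le C\big(|\rho_*|^{N-1}b+b^2\big).\tag{2.6}$$
By (OR), the quantity $\mathcal F(X)-F(\bar a)-\mathcal D(X)$ equals
$$-\int G(\lambda(a)-\lambda_*)\cdot(u-u_{\lambda_*})-\int G(\lambda(a)-\lambda_*)\cdot(u_{\lambda_*}-u_0)+\big(\overline{V(a)}-V(\bar a)\big).$$
The first term is bounded by $C\varepsilon\mathcal D$, by (2.1) and the first estimate in (2.6). The second is bounded by
$$C|\rho_*|^N\big(|\rho_*|^{N-1}b+b^2\big)\le C\varepsilon b^2+C|\rho_*|^{4N-3}.$$
The third is bounded by $C\varepsilon b^2$, because $a-\bar a$ has zero mean. ∎

Since $4N-3\ge L+1$, for small $\varepsilon$ we obtain

$$\mathcal F(X)\ge\tfrac12F(\bar a)+\tfrac12\mathcal D(X)\qquad\text{on }\mathcal K.\tag{2.7}$$

In particular $\mathcal F\ge0$, and its zero set is the circle $\mathcal S$.

### 2.3. Almost critical points

By (2.1) there is $R$, independent of $\varepsilon$, such that $\mathcal D(X)\le2$ implies $\|u\|<R$. Put $\mathcal K_R=\{X\in\mathcal K:\|u\|\le R\}$. On $\mathcal K_R$, the second variation of $\mathcal F$ in a direction $(\dot u,\dot a)$ is at least
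$$\|\nabla\dot a\|^2-C\varepsilon\big(\|\dot u\|^2+\|\dot a\|_{L^4}^2\big).$$
Thus, for small $\varepsilon$,

$$\mathcal F+\tfrac12\|\cdot\|^2\ \text{ is convex on }\mathcal K_R.\tag{2.8}$$

We say that $X\in\mathcal K$ is *$\nu$-critical* if $\mathcal F(X)\le1$ and
$$\mathcal F(X)\le\mathcal F(Y)+\|X-Y\|^2+\nu^2\qquad\text{for all }Y\in\mathcal K_R.$$

**Lemma 2.5.** *If $\varepsilon$ is small enough, the following hold.*

*(i) Every $\nu$-critical $X$ satisfies $\mathcal D(X)\le C(\nu^2+|\rho_*|^{4N-3})$.*

*(ii) There is $\rho_0\in(0,\varepsilon)$ such that, if $X_n$ is $\nu_n$-critical, $\nu_n\to0$ and $|\rho(\bar a_n)|\le\rho_0$, then $\rho(\bar a_n)\to0$.*

*Proof.* (i) Let $X_*=(u_{\lambda_*},\bar a)$. By (2.7) we have $\mathcal D(X)\le2$. So $\|X-X_*\|^2\le C_1\mathcal D(X)$, with $C_1\ge1$. Take $Y=X+\theta(X_*-X)$ with $\theta=1/(2C_1)$. The mean of $a$ is unchanged, and $\mathcal D(Y)\le(1-\theta)\mathcal D(X)$ by convexity. Applying (2.5) to $X$ and $Y$, we get
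$$(\theta-C\varepsilon)\mathcal D(X)-C|\rho_*|^{4N-3}\le\mathcal F(X)-\mathcal F(Y)\le\tfrac\theta2\mathcal D(X)+\nu^2.$$
This proves (i) for small $\varepsilon$. From now on $\varepsilon$ is fixed.

(ii) The sequence is bounded in $H^1$. By lower semicontinuity, every weak limit $X$ is $0$-critical. We must show that $\rho_*=0$ for such an $X$.

We know that $\nabla\mathcal F(X)\cdot(Y-X)\ge0$ for $Y\in\mathcal K_R$. By (i), $b\le C|\rho_*|^{2N-3/2}$. The choice $Y=(u_{\lambda_*},a)$ and the convexity of $J_{\lambda_*}$ give
$$\Delta_{\lambda_*}(u)\le\int G(\lambda(a)-\lambda_*)\cdot(u-u_{\lambda_*}).$$
By (2.1) and (2.6), $\|u-u_{\lambda_*}\|\le C|\rho_*|^{N-1}b$. Hence also $\|u-u_0\|\le C|\rho_*|^N$.

The first variation of $\mathcal F$ vanishes when a constant is added to $a$. Subtracting this identity from the formula for $\nabla F(\bar a)$, and using (OR), we find
$$
\begin{aligned}\nabla F(\bar a)={}&\int\big(D\lambda(a)-D\lambda(\bar a)\big)^TG^T(u-u_0)\\&+\int D\lambda(\bar a)^TG^T(u-u_{\lambda_*})+\nabla V(\bar a)-\overline{\nabla V(a)}.\end{aligned}
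$$
Since $\|D\lambda(a)-D\lambda(\bar a)\|\le C|\rho_*|^{N-2}b$, it follows that
$$|\nabla F(\bar a)|\le C\big(|\rho_*|^{2N-2}b+b^2\big)\le C|\rho_*|^{4N-7/2}\le C|\rho_*|^{L+1/2}.$$
If $\rho_0$ is small, (2.4) forces $\rho_*=0$. ∎

### 2.4. Spiralling curves

The next statement covers the parabolic and the elliptic problem at once.

**Proposition 2.6.** *Assume (CO), (OR) and (OS). There is $\delta>0$ with the following property. Let $X\in H^1_{loc}([0,\infty);L^2)$, let $\nu=\|X'\|$, and let $\mathcal E\ge0$ be absolutely continuous on $[0,\infty)$. Suppose that, for a.e. $t$:*

*(a) $X(t)\in\mathcal K$, $\ \mathcal E'=-\nu^2$, and $\mathcal E\le\mathcal F(X)\le\mathcal E+\nu^2$;*

*(b) if $\mathcal F(X(t))\le1$, then $X(t)$ is $\nu(t)$-critical.*

*If $0<\rho_*(0)<\delta$ and $\mathcal E(0)\le2F(\bar a(0))$, then $\mathcal E(t)\to0$, and the set of limit points of $\bar a(t)$ as $t\to\infty$ is the whole unit circle.*

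*Proof.* Note that $\mathcal E\le C\delta^L$.

*Step 1: $\mathcal E$ follows the reduced energy.* At a.e. time with $\nu\le\mathcal E^{2/3}$ we have $\mathcal F(X)\le2\mathcal E\le1$, and so $\rho_*^L\le C\mathcal E$ by (2.7). Lemmas 2.4 and 2.5(i) then give

$$|\mathcal E-F(\bar a)|\le C_0\,\mathcal E^{1+1/L}.\tag{2.9}$$

Let $\mathcal T$ be the closed set consisting of $0$ and of all times at which (2.9) holds. For small $\delta$, we have $c\,\mathcal E\le\rho_*^L\le C\delta^L$ on $\mathcal T$.

Given $t$, put $t^-=\max(\mathcal T\cap[0,t])$. Almost everywhere in $(t^-,t)$ we have $\nu>\mathcal E^{2/3}$. In particular $\mathcal E>0$ there, and
$$|\bar a(t)-\bar a(t^-)|\le C\int_{t^-}^t\nu^2\mathcal E^{-2/3}\le C\,\mathcal E(t^-)^{1/3}\le C\rho_*(t^-)^4.\tag{2.10}$$
So $\rho_*(t)$ is comparable to $\rho_*(t^-)$. Hence $c\,\mathcal E\le\rho_*^L\le C\delta^L$ at all times. We take $\delta$ so small that $|\rho_*|\le\rho_0$.

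*Step 2: $\rho_*$ is positive and tends to zero.* For $0\le s\le1$,
$$|\rho_*(t+s)-\rho_*(t)|\le C\,\mathcal E(t)^{1/2}\le C\rho_*(t)^6.$$
Thus $\rho_*$ stays positive. Since $\nu^2$ is integrable, Lemma 2.5(ii) gives times $t_n\to\infty$ with $\rho_*(t_n)\to0$. By Step 1 and monotonicity, $\mathcal E\to0$. The set $\mathcal T$ is unbounded, since otherwise (2.10) would keep $\rho_*$ away from zero. Now (2.9) and (2.10) show that $\rho_*(t)\to0$.

*Step 3: the angle.* Let $\vartheta(t)$ be a continuous argument of $\bar a(t)$, and let $\theta=\vartheta-4\beta\log\rho_*$. By (2.4), (2.9) and (2.10),
$$\mathcal E(t^-)=(1+o(1))\,\rho_*(t)^Lp_\eta(\theta(t))\qquad\text{as }t\to\infty.$$
The left-hand side is non-increasing. Hence, for all large $t_1<t_2$,
$$\rho_*(t_2)^Lp_\eta(\theta(t_2))\le2\rho_*(t_1)^Lp_\eta(\theta(t_1)).\tag{2.11}$$

Suppose that some point of the circle is not a limit point of $\bar a$. Then $\vartheta$ eventually stays in an interval of length $2\pi$, and $|\theta|\to\infty$. So there are arbitrarily large $t_1<t_2$ with
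$$|\theta(t_2)-\theta(t_1)|\le2\pi,\qquad p_\eta(\theta(t_1))=\eta,\qquad p_\eta(\theta(t_2))=\max p_\eta.$$
For these times, $|\log(\rho_*(t_2)/\rho_*(t_1))|\le\pi/|\beta|$. Then (2.11) gives $e^{-\pi L/|\beta|}(\max p-\min p)\le2\eta$, which contradicts the choice of $\eta$. ∎

## 3. An oscillating obstacle problem on the circle

Let $\mathcal H=H^{1/2}(\mathbb S^1;\mathbb R^3)$ and $|\kappa|\le\frac12$. For $\phi=\xi\mathbf n+w\in\mathcal H$, set
$$B_\kappa(\phi)=2\pi\sum_{j\in\mathbb Z}\Big(|j|\,|\hat\xi_j|^2+(|j|+\kappa j)\,|\hat w_j|^2\Big).$$
This is the integral over the disk of $|\nabla\phi|^2+2\kappa\det\nabla w$, computed on the harmonic extension. So it is invariant under conformal automorphisms of the disk.

We allow forms $B=B_\kappa+K$, where $K(\phi)=\sum_j(c_j|\hat\xi_j|^2+c_j'|\hat w_j|^2)$ has real, exponentially decaying coefficients. We require that *either $K=0$ or $B$ is coercive on $\mathcal H$*.

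**Proposition 3.1.** *There is $\kappa_0>0$ such that the following holds for $0<|\kappa|<\kappa_0$ and $B$ as above. There are analytic functions $f_0:\mathbb S^1\to\mathbb R$ and $f_1:\mathbb S^1\to\mathbb C$, and a spiral cubic $P$, such that*
$$E_B(k):=\min\Big\{\tfrac12B(\phi)-\int_{\mathbb S^1}(f_0\mathbf n+kf_1)\cdot\phi\ :\ \phi\in\mathcal H,\ \phi\ge0\Big\}$$
*is $C^1$ near $0\in\mathbb C$, and*
$$E_B(k)=E_B(0)-c|k|^2+P(k)+\mathcal R_B(k),\qquad|\mathcal R_B|+|k||\nabla\mathcal R_B|=o(|k|^3).\tag{3.1}$$
*For $k=0$ the minimizer is parallel to $\mathbf n$. If $K=0$, then $f_0$ and $f_1$ are trigonometric polynomials of degree at most one, and $\int f_0<0$.*

### 3.1. The linear problem

We map the half-plane $\{\zeta=s+is':s'>0\}$ onto the disk by $z=(\zeta-i)/(\zeta+i)$. Elements of $\mathcal H$ are then functions of $s\in\mathbb R$. Define $\beta$ and $\alpha$ by
$$\kappa=\tanh\pi\beta,\qquad\alpha=\tfrac12-i\beta.$$
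For $\ell\ge0$ and $s_\pm=\max\{\pm s,0\}$, set
$$
U^\ell(s)=\int_0^{s_+}\frac{r^{1/2}(1-\ell r)}{(1+\ell^2r^2)^2}\,dr,\qquad\sigma_0^\ell(s)=\frac{s_-^{1/2}(1-\ell s)}{(1+\ell^2s^2)^2},
$$
$$
h^\ell(s)=\frac{s_+^\alpha}{1+\ell^2s^2},\qquad\sigma_1^\ell(s)=\sqrt{1-\kappa^2}\,\frac d{ds}\,\frac{s_-^\alpha}{1+\ell^2s^2}.
$$
The substitution $r\mapsto1/r$ shows that $U^1(+\infty)=0$. So $U^1$ is comparable to $s_+^{3/2}/(1+|s|^3)$. By scaling, for every $\ell\ge0$,

$$|h^\ell|\le C\big(\ell+|s|^{-1}\big)U^\ell,\qquad|\sigma_1^\ell|\le C\big(\ell+|s|^{-1}\big)\sigma_0^\ell.\tag{3.2}$$

**Lemma 3.2.** *There are analytic $f_0,f_1$ such that, for all $k\in\mathbb C$ and $\varphi\in\mathcal H$,*
$$B(U^1\mathbf n+kh^1,\varphi)=\int_{\mathbb R}(\sigma_0^1\mathbf n+k\sigma_1^1)\cdot\varphi\,ds+\int_{\mathbb S^1}(f_0\mathbf n+kf_1)\cdot\varphi.\tag{3.3}$$
*If $K=0$, they have the additional properties stated in Proposition 3.1.*

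*Proof.* The form $K$ only adds analytic functions to $f_0$ and $f_1$, so we may take $K=0$. By Green's formula, the conormal derivative associated with $B_\kappa$ in the half-plane is
$$\mathcal N\phi=-\partial_{s'}\phi-i\kappa\,\partial_sw.$$
It is complex linear in $w$. The formula applies to the functions below, whose gradients are $O(|\zeta|^{-1/2})$ at the origin and $O(|\zeta|^{-2})$ at infinity.

Let $\Phi(\zeta)=\zeta^\alpha/(1+\zeta^2)$, with the principal branch, and consider
$$w=\tfrac12\big((1-\kappa)\Phi(\zeta)+(1+\kappa)\Phi(\bar\zeta)\big).$$
Its trace is $h^1$, because $(1-\kappa)e^{i\pi\alpha}+(1+\kappa)e^{-i\pi\alpha}=0$. On the boundary,
$$\mathcal Nw=-\tfrac i2(1-\kappa^2)\big(\Phi'(\zeta)-\Phi'(\bar\zeta)\big)=\sigma_1^1,$$
since $\sin\pi\alpha=(1-\kappa^2)^{-1/2}$. The function $w$ is harmonic except for a singular part $c_1/z+c_2/\bar z$ at $z=0$. We subtract $c_1(1/z-\bar z)+c_2(1/\bar z-z)$. This keeps the trace, and changes the conormal derivative on $\mathbb S^1$ by a trigonometric polynomial of degree at most one. We have obtained $f_1$.

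Next, let $\Phi_0'(\zeta)=\zeta^{1/2}(1-\zeta)/(1+\zeta^2)^2$ and $\Phi_0(0)=0$. The integral of $\Phi_0'$ over $\mathbb R$ is purely imaginary, so its residue at $i$ is real. Hence $\operatorname{Re}\Phi_0$ is single valued. Its trace is $U^1$, and $-\partial_{s'}\operatorname{Re}\Phi_0=\operatorname{Im}\Phi_0'=\sigma_0^1$ on the boundary. We remove its singularity by subtracting $c_3\log|z|+\operatorname{Re}\big(c_4(1/z-\bar z)\big)$, and obtain $f_0$ in the same way. Finally, the choice $\varphi=\mathbf n$ gives $\int f_0=-\int\sigma_0^1<0$. ∎

For small $k$, (3.2) shows that $U^1\mathbf n+kh^1$ and its reaction $\sigma_0^1\mathbf n+k\sigma_1^1$ are non-negative outside an interval $|s|\le C|k|$. We now magnify this interval.

### 3.2. The contact zone

For $m\in\mathbb C$ with $|m|\le2$, put
$$\psi=U^\ell\mathbf n+mh^\ell,\qquad\sigma=\sigma_0^\ell\mathbf n+m\sigma_1^\ell.$$
Let $B^0=B_\kappa$. For $\ell>0$, let $B^\ell(\phi)=B(\phi(\cdot/\ell))=B_\kappa(\phi)+K(\phi(\cdot/\ell))$. Define
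$$I(\phi)=\tfrac12B^\ell(\phi)+\int_{\mathbb R}\sigma\cdot\phi\,ds,\qquad P_\ell(m)=\inf\{I(\phi):\phi\in\mathcal H,\ \phi+\psi\ge0\}.$$
For $k=\ell^{1+i\beta}m$, write the competitors for $E_B(k)$ as $U^1\mathbf n+kh^1+\ell^{3/2}\phi(\cdot/\ell)$. Then (3.3) gives

$$E_B(k)=-\tfrac12B(U^1\mathbf n)-\tfrac12B(h^1)|k|^2+\ell^3P_\ell(m).\tag{3.4}$$

By (3.2), we can fix $S$ large and then $\ell_0$ small, independently of $\kappa$ and $m$, so that for $\ell\le\ell_0$ and each component $j$,

$$\psi_j\ge\tfrac12U^\ell\ \text{ and }\ \sigma_j\ge\tfrac12\sigma_0^\ell\quad\text{on }\{|s|\ge S\},\qquad\int_{-S}^0\sigma_j\,ds\ge1.\tag{3.5}$$

We write $\chi_T$ for a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-T,T]$ and supported in $[-2T,2T]$. The function $\chi_T\psi$ depends continuously on $(\kappa,\ell,m)$ in $W^{1,3/2}$, hence in $\mathcal H$.

**Lemma 3.3.** *For $0\le\ell\le\ell_0$, the infimum $P_\ell(m)$ is attained at a unique $\phi$, and*
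$$\|\phi\|_{\mathcal H}+\int_{-\infty}^{-S}\sigma_0^\ell\,|\phi|\,ds\le C.\tag{3.6}$$
*Suppose moreover that $\ell>0$, and that $\varphi\in\mathcal H$ vanishes on $\{s\le2S\}$ and satisfies $|\varphi|\le\theta\,U^\ell$. Then*
$$|B^\ell(\phi,\varphi)|\le C\theta.\tag{3.7}$$

*Proof.* Competitors are non-negative on $\{s<0\}$. Let $[\phi]$ be the $H^{1/2}$ seminorm, and let $\langle\phi\rangle$ be the mean over $(-S,0)$. We have $B^\ell(\phi)\ge c[\phi]^2$, and $|\sigma|\le C|s|^{-1/2}$ on $(-S,0)$. By (3.5) and the Sobolev–Poincaré inequality,
$$I(\phi)\ge c[\phi]^2-C[\phi]+|\langle\phi\rangle|+\tfrac12\int_{-\infty}^{-S}\sigma_0^\ell|\phi|\,ds.$$
The function $-\chi_S\psi$ is a competitor with bounded energy. Existence follows by the direct method, using Fatou's lemma on $\{s<-S\}$, and we also obtain (3.6).

Uniqueness is clear when $B^\ell$ is coercive. Otherwise $B^\ell=B_\kappa$, and two minimizers differ by a constant vector. If their $j$-th components differ, replace the larger one by the smaller. This decreases $I$, because $\int\sigma_j>0$, which is a contradiction.

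Let $\ell>0$ and $\tau=I'(\phi)$. Then $\tau\ge0$ on non-negative functions. Also $\tau(\phi+\psi)\le0$, since $-\psi$ is a competitor. Therefore
$$\tau\big((1-\chi_S)\psi\big)\le-B^\ell(\phi,\phi+\chi_S\psi)-\int\sigma\cdot\phi\,ds\le\tfrac14B^\ell(\chi_S\psi)+C\le C.$$
By (3.5) we have $\pm\varphi\le2\theta(1-\chi_S)\psi$. Since $\tau(\varphi)=B^\ell(\phi,\varphi)$, this gives (3.7). ∎

**Lemma 3.4.** *Consider a sequence of parameters of one of the following two kinds:*

*(a) $\kappa$ is fixed, $0<\ell_n\to0$ and $m_n\to m$;*

*(b) $\ell=0$, $m$ is fixed and $\kappa_n\to0$.*

*Then the minima converge to the minimum of the limit problem, and the minimizers $\phi_n$ converge weakly in $\mathcal H$ to its minimizer. In case (a), $\phi_n(\cdot/\ell_n)\to0$ in $L^2(\mathbb S^1)$.*

*Proof.* We begin with the last claim. Let $\tilde\phi_n=\phi_n(\cdot/\ell_n)$. By (3.6), $[\tilde\phi_n]\le C$ and
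$$\int_{-\infty}^{-S\ell_n}\sigma_0^1|\tilde\phi_n|\,ds\le C\ell_n^{3/2}.$$
So $\tilde\phi_n$ is bounded in $\mathcal H$, and every weak limit $\tilde\phi$ vanishes on $\{s<0\}$. For $\varphi\in C_c^\infty((0,\infty))$, apply (3.7) to $\varphi(\ell_n\,\cdot)$. This gives $|B(\tilde\phi_n,\varphi)|\le C_\varphi\ell_n^{3/2}$. Such $\varphi$ are dense among the elements of $\mathcal H$ which vanish on $\{s<0\}$. Hence $B(\tilde\phi)=0$, and so $\tilde\phi=0$. The claim follows by compact embedding.

Thus the contribution of $K$ tends to zero along the minimizers. It also tends to zero along any uniformly bounded sequence with a fixed compact support in $\mathbb R$.

Let $I$ and $\psi$ refer to the limit problem. A weak limit $\phi$ of $\phi_n$ is a competitor for it. Lower semicontinuity, together with Fatou's lemma on $\{s<-S\}$, gives $I(\phi)\le\liminf I_n(\phi_n)$.

Conversely, let $\phi$ be a limit competitor with $I(\phi)<\infty$. Truncate its components at a large level, and then multiply by logarithmic cutoffs equal to $1$ on large intervals. By (3.5), both operations preserve the constraint. They approximate $\phi$ in $\mathcal H$, since a point has zero $H^{1/2}$ capacity. They approximate $\int\sigma\cdot\phi$ by dominated convergence. So we may assume that $\phi$ is bounded and supported in $[-T,T]$, with $T\ge S$. Then $\phi+\chi_T(\psi-\psi_n)$ is a competitor for the $n$-th problem, and its energy tends to $I(\phi)$.

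This proves the convergence of the minima. The convergence of the minimizers follows from uniqueness. ∎

### 3.3. Proof of Proposition 3.1

*Step 1: convergence in $C^1$.* The function $E_B$ is concave, and near $k=0$ its minimizer is unique and locally bounded. So $E_B$ is $C^1$ there, and its derivative is obtained by differentiating the load. Let $\phi$ be the minimizer for $P_\ell(m)$, with $\ell>0$. By (3.3) and (3.4),
$$DP_\ell(m)[\dot m]=\int\dot m\sigma_1^\ell\cdot\phi\,ds-B^\ell(\dot mh^\ell,\phi).$$
For $|\dot m|=1$ and $T\ge2S$, the estimates (3.2), (3.6) and (3.7) give
$$DP_\ell(m)[\dot m]=\int_{-T}^0\dot m\sigma_1^\ell\cdot\phi\,ds-B^\ell(\chi_T\dot mh^\ell,\phi)+O(\ell+T^{-1}).$$
By Lemma 3.4(a), the first two terms converge whenever $\ell_n\to0$ and $m_n\to m$. Their limit does not depend on the sequence. Letting $T\to\infty$, we see that $DP_\ell$ converges uniformly as $\ell\to0$. Hence $P_\ell\to P_0$ in $C^1(\{|m|\le2\})$.

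The change of variables $\phi\mapsto\ell^{3/2}\phi(\cdot/\ell)$ shows that $P_0$ extends to a function $P\in C^1(\mathbb C)$ satisfying (2.2). Now (3.4), used with $\ell=|k|$, gives (3.1). For $m=0$ the minimizer is $\phi=0$, so the minimizer for $E_B(0)$ is $U^1\mathbf n$.

*Step 2: $P$ is not constant on the unit circle.* By Lemma 3.4(b), it is enough to prove that $P_0(-1)>P_0(1)$ when $\kappa=0$. In this case the problem splits into three scalar problems, with data
$$\psi_j=\tfrac2{3\sqrt3}s_+^{3/2}+y_js_+^{1/2},\qquad\sigma_j=\Big(\tfrac1{\sqrt3}|s|^{1/2}-\tfrac12y_j|s|^{-1/2}\Big)\mathbb 1_{\{s<0\}},$$
where $y_j$ are the components of $m\in\mathbb C\subset\mathbb R^3$. Call their minima $g(y_j)$. By scaling, $g(y/2)=g(y)/8$.

If $y>0$, then $\psi_j\ge0$, and $\sigma_j<0$ just to the left of the origin. A small non-negative bump placed there shows that $g(y)<0$.

If $y<0$, then $\sigma_j\ge0$, so $g(y)\ge0$. Equality would force the minimizer to vanish identically. This is impossible, because $\psi_j<0$ just to the right of the origin. So $g(y)>0$.

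The components of $m=1$ are $-y/2,-y/2,y$, with $y=\sqrt{2/3}$. Therefore
$$P_0(-1)-P_0(1)=\tfrac34\big(g(-y)-g(y)\big)>0.\qquad∎$$

## 4. Oscillation for the obstacle and thin-obstacle problems

### 4.1. The thin-obstacle problem on the hemisphere

**Proposition 4.1.** *For $0<|\kappa|<\kappa_0$ there are $f$ and $G$, affine in $x$, such that (CO), (OR) and (OS) hold for $(Q_{\rm th},\mathcal K_{\rm th})$.*

*Proof.* Let $\phi^*$ be the harmonic extension to $\mathbb S^+$ of $\phi\in\mathcal H$. By stereographic projection, $Q_{\rm th}(\phi^*)=B_\kappa(\phi)$. Moreover, $\phi^*$ is $Q_{\rm th}$-orthogonal to $H^1_0$.

Take $f_0,f_1$ from Proposition 3.1, with $K=0$. The integrals of a harmonic function against $1$ and $x_1\pm ix_2$ are non-zero multiples of the Fourier coefficients of order $0$ and $\mp1$ of its trace. So there are affine functions $g_0$ and $g_1$ such that
$$\int_{\mathbb S^+}(g_0\mathbf n+kg_1)\cdot\phi^*=\int_{\mathbb S^1}(f_0\mathbf n+kf_1)\cdot\phi\qquad\text{for all }k\text{ and }\phi.$$

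Set $f=g_0\mathbf n$, $\lambda=k$ and $G\lambda=kg_1$. Splitting $u$ into its harmonic part and its part in $H^1_0$, we find
$$E(k)=E_B(k)-c'-c''|k|^2.$$
Now (CO) follows from $\int f_0<0$, and (OR) holds because $u_0$ is parallel to $\mathbf n$. By (3.1), (OS) holds with $N=4$, $L=12$ and $\Lambda=\rho^4\omega$. ∎

### 4.2. The obstacle problem on the torus

Here we perturb a solution which touches the obstacle along a line. Small perturbations see that line as a thin obstacle. This principle is familiar from the conical derivative of Mignot [Mi] and the second blow-up of Figalli and Serra [FS]. We need it with a power rate.

**Proposition 4.2.** *For small $\mu>0$ there are analytic $f$ and $G$ such that (CO), (OR) and (OS) hold for $(Q_{\rm ob},\mathcal K_{\rm ob})$.*

*Proof.* We write $Q=Q_{\rm ob}$.

*Step 1: the unperturbed solution.* Let $I_1=I_3=(-1,1)$ and $I_2=(0,1)$, and put $Z_i=\{x\in\mathbb T^2:x_2\notin I_i\}$. For $i=1,2$ we choose a trigonometric polynomial $\pi_i(x_2)$ and a periodic $C^{1,1}$ function $\varphi_i(x_2)\ge0$ such that:

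- $\varphi_i''=\pi_i$ in $I_i$, while $\varphi_i=0$ and $\pi_i>0$ outside $I_i$;
- $\varphi_2>0$ in $I_2$, and the only zero of $\varphi_1$ in $I_1$ is the origin;
- $\varphi_i\ge c\operatorname{dist}(\cdot,\{\varphi_i=0\})^2$.

To find them, start from $x_2^2(1-x_2^2)^2$ on $I_1$ and $x_2^2(1-x_2)^2$ on $I_2$. Extend their second derivatives to continuous periodic functions which are positive outside $I_i$. Approximate these uniformly by trigonometric polynomials with the same moments of order $0$ and $1$ on $(-1,0)$ and on $(0,1)$. Then integrate twice on $I_i$, starting from the origin.

Set
$$f=-\big((1-\tfrac{\mu^2}8)\pi_1\mathbf n,\ \pi_2\mathbf n,\ \pi_1\big),\qquad u_0=(\varphi_1\mathbf n,\ \varphi_2\mathbf n,\ \varphi_1).$$
Then
$$J_0'(u_0)[v]=-\sum_i\int_{Z_i}f^i\cdot v^i,\qquad\text{with }f^i<0\text{ on }Z_i.\tag{4.1}$$
So (CO) holds, and $u_0$ is the minimizer of $J_0$. For $\lambda=(\lambda_0,k)\in\mathbb R\times\mathbb C$, we put
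$$G\lambda=\big(\lambda_0g_0\mathbf n+kg_1,\ 0,\ -\lambda_0g_0\big),$$
where the analytic functions $g_0$ and $g_1$ are chosen in Step 2. The last component ensures (OR).

*Step 2: the limit problem.* Define
$$\mathcal V=\{v\in H^1:v^i=0\text{ on }Z_i\text{ for }i=1,2,3\},\qquad\mathcal C_*=\{v\in\mathcal V:v\ge0\text{ on }\{x_2=0\}\},$$
$$E_*(\lambda)=\min_{v\in\mathcal C_*}\Big(\tfrac12Q(v)-\int G\lambda\cdot v\Big).$$
The form $Q$ is coercive on $\mathcal V$. So there is a unique minimizer $v_\lambda$, and $\nabla E_*=-\int G^Tv_\lambda$. The function $E_*$ is positively $2$-homogeneous. The component $v^3$ decouples, and contributes a multiple of $\lambda_0^2$ when $\lambda_0>0$.

We now minimize $Q$ over $(v^1,v^2)$, prescribing the trace $\phi$ of $v^1$ on $\{x_2=0\}$. Put $c_\mu=2-\mu^2/4$. The problem separates into Fourier modes in $x_1$. The symbol for $\xi^1$ is $c_\mu|j|\coth|j|$. For $w^1=A(x_2)e^{ijx_1}$ and $w^2=D(x_2)e^{ijx_1}$ with $A(0)=1$, the optimal profiles are real and minimize
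$$\int A'^2+j^2A^2+D'^2+j^2D^2+\mu(jA-A')(jD+D')\,dx_2.$$

First replace the strips by half-lines, with $j\neq0$. On $\{x_2<0\}$ we have $D=0$, and the minimum is $|j|$. On $\{x_2>0\}$ we have $D(0)=0$, and the integral equals
$$\int_0^\infty(jA-A')^2+(jD+D')^2+\mu(jA-A')(jD+D')\,dx_2-j.$$
For $j<0$ its minimum is $|j|$, attained at $A=e^{jx_2}$ and $D=0$. For $j>0$, the identity $\int_0^\infty e^{-jx_2}(jA-A')=1$ gives $\int_0^\infty(jA-A')^2\ge2j$. So the minimum is $2j(1-\mu^2/4)-j$, attained at $A=e^{-jx_2}$ and $D=-\mu jx_2e^{-jx_2}$. The total symbol is therefore
$$c_\mu(|j|+\kappa j),\qquad\kappa=-\frac{\mu^2}{8-\mu^2}.$$

Competitors on the strips extend by zero to the half-lines. Conversely, the half-line minimizers can be cut off at a cost $O(e^{-c|j|})$. So the minimum on the strips is $c_\mu B(\phi)$, where $B=B_\kappa+K$ is a coercive form as in Section 3. By uniform convexity, the optimal profile $A_j$ is exponentially close in $L^2$ to $e^{-|j||x_2|}$. The same holds for the profile of $\xi^1$.

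For small $\mu$, Proposition 3.1 provides $f_0$ and $f_1$. Let $\phi^*$ be the optimal $v^1$ with trace $\phi$. We choose $g_0$ and $g_1$, mode by mode, so that
$$\int_{\mathbb T^2}(g_0\mathbf n+kg_1)\cdot\phi^*=c_\mu\int_{\mathbb S^1}(f_0\mathbf n+kf_1)\cdot\phi.$$
For large $|j|$ the integral of the profile is comparable to $1/|j|$. We then take the $j$-th coefficient independent of $x_2$, and these coefficients decay exponentially. For each of the remaining modes, we use a trigonometric polynomial in $x_2$ which is not orthogonal to the profile. Thus $g_0$ and $g_1$ are analytic.

As in Proposition 4.1, $E_*(1,k)=c_\mu E_B(k)-c'-c''|k|^2$. By homogeneity and (3.1), there is a quadratic form $q$ such that
$$(E_*+q)(\lambda_0,\lambda_0k)=c_\mu\lambda_0^2\big(P(k)+\mathcal R_B(k)\big)\qquad\text{for }\lambda_0>0\text{ and small }k.\tag{4.2}$$

*Step 3: comparison of the two problems.* Let $v=v_\lambda$ and $d=u_\lambda-u_0$. Both have $H^1$ norm at most $C|\lambda|$. We claim that
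$$\|d-v\|_{H^1}\le C|\lambda|^{11/10}.\tag{4.3}$$

The form $Q$ and the cone $\mathcal C_*$ are invariant under translations in $x_1$. Difference quotients therefore give $\|\partial_1v\|_{H^1}\le C|\lambda|$. The lines $x_2=0,\pm1$ cut the torus into three strips. In each strip, the components of $v$ which are not required to vanish solve an elliptic system, and this controls $\partial_2^2v$. So $v$ has $H^2$ norm at most $C|\lambda|$ in each strip. Hence
$$\|v\|_{W^{1,8}(\mathbb T^2)}+\|v\|_{C^{3/4}(\mathbb T^2)}\le C|\lambda|.$$

Let $\hat v=\max\{v,-u_0\}\in\mathcal V$. Fix a component, and let $\varrho$ be the distance from the zero set of that component of $u_0$. The same component of $v$ is non-negative on this set. So it differs from that of $\hat v$ only where $c\varrho^2\le C|\lambda|\varrho^{3/4}$, that is, where $0<\varrho\le C|\lambda|^{4/5}$. This region has area at most $C|\lambda|^{4/5}$, and the gradient of the component of $u_0$ is at most $C\varrho$. By Hölder's inequality,
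$$\|\hat v-v\|_{H^1}\le C|\lambda|^{6/5}.\tag{4.4}$$

For $\varphi\in\mathcal V$ with $u_0+\varphi\ge0$, the minimality of $u_\lambda$ and (4.1) give
$$Q(d,d-\varphi)+c\sum_i\|d^i\|_{L^1(Z_i)}\le\int G\lambda\cdot(d-\varphi).\tag{4.5}$$
With $\varphi=0$ we get $\|d^i\|_{L^1(Z_i)}\le C|\lambda|^2$. Let $\Sigma_i$ be the union of those lines $x_2=0,\pm1$ which lie in $Z_i$. Nash's inequality and the trace interpolation inequality give
$$\|d^i\|_{L^2(Z_i)}\le C\|d^i\|_{L^1(Z_i)}^{1/2}\|d\|_{H^1}^{1/2}\le C|\lambda|^{3/2},$$
$$\|d^i\|_{L^2(\Sigma_i)}\le C\|d^i\|_{L^2(Z_i)}^{1/2}\|d\|_{H^1}^{1/2}\le C|\lambda|^{5/4}.$$

Now let $\tau(\varphi)=Q(v,\varphi)-\int G\lambda\cdot\varphi$. By minimality, $\tau\ge0$ on $\mathcal C_*$ and $\tau(v)=0$. We integrate by parts in the three strips. The $i$-th block of $\tau$ consists of densities on $Z_i$ and on $\Sigma_i$, with $L^2$ norms at most $C|\lambda|$. For $i=1,3$ there is in addition a non-negative density on $\{x_2=0\}$. Since $d\ge0$ on that line,
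$$\tau(d-v)\ge-C|\lambda|^{9/4}.$$
Using (4.5) with $\varphi=\hat v$, and then (4.4), we conclude that
$$Q(d-v)=Q(d,d-v)-\int G\lambda\cdot(d-v)-\tau(d-v)\le C|\lambda|^{11/5}.$$
Together with the bound for $d^i-v^i=d^i$ on $Z_i$, this proves (4.3).

*Step 4: conclusion.* By (4.3),
$$|\nabla(E-E_*)|\le C|\lambda|^{11/10},\qquad|E-E(0)-E_*|\le C|\lambda|^{21/10}.$$
Take $N=122$, $L=2N+12$ and $\Lambda(\rho,\omega)=\rho^N(1,\rho^4\omega)$. Then $L\le4N-4$ and $21N/10>L$. So (4.2) gives (OS), with the spiral cubic $c_\mu P$. ∎

## 5. Proof of the main results

Take $f$ and $G$ from Proposition 4.1 or 4.2, and $W$ from (2.3). With $\delta$ as in Proposition 2.6, set
$$\mathcal U=\{X\in\mathcal K:\ 0<\rho(\bar a)<\delta,\ \mathcal F(X)<2F(\bar a)\}.$$
This set is relatively open, and we may assume that $\mathcal F<1$ on it. It contains $(u_{\lambda(a)},a)$ for every constant $a$ with $0<\rho(a)<\delta$. Hence its closure contains $\mathcal S$.

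### 5.1. Proof of Theorem 1.2

Claim (i) follows from (2.7).

For (ii), let $\Phi=\mathcal F+\frac12\|\cdot\|^2$ on $\mathcal K_R$, and $\Phi=+\infty$ elsewhere. By (2.8), $\Phi$ is convex, and it is lower semicontinuous on $L^2$. We use the following standard fact [B, Chapter III]. For such a $\Phi$, and $X_0$ in its domain, the problem
$$X'+\partial\Phi(X)\ni X,\qquad X(0)=X_0$$
has a unique solution in $H^1_{loc}([0,\infty);L^2)$. Along it, $\Phi(X)-\frac12\|X\|^2$ is absolutely continuous, with derivative $-\|X'\|^2$.

For $X_0\in\mathcal U$ we thus have $\mathcal F(X(t))<1$, and so $\|u(t)\|<R$, for all $t$. While $\|u\|<R$, the inclusion is equivalent to (1.1). This proves existence and uniqueness.

By convexity, for $Y\in\mathcal K_R$ and a.e. $t$,
$$\mathcal F(Y)\ge\mathcal F(X)-X'\cdot(Y-X)-\tfrac12\|Y-X\|^2\ge\mathcal F(X)-\tfrac12\|X'\|^2-\|Y-X\|^2.$$
So Proposition 2.6 applies with $\mathcal E=\mathcal F(X)$. It shows that $\mathcal F(X(t))\to0$, and that $\bar a(t)$ accumulates exactly on the unit circle. By (2.7) and Lemma 2.1, $X$ is bounded in $H^1$ and
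$$\|X(t)-(u_0,\bar a(t))\|_{H^1}\to0.\qquad∎$$

### 5.2. Proof of Corollary 1.3

Inequality (1.2) corresponds to $\Psi(s)=Cs^\gamma$, so it is enough to prove the second claim. Suppose that $\Psi$ exists, and let $X$ be a solution starting in $\mathcal U$. By Step 2 of the proof of Proposition 2.6, it never meets $\mathcal S$. By (1.1), $\|\nabla\mathcal F(X)\|_{\mathcal K}\le\|X'\|$. So, at a.e. time at which $X$ lies in the given neighborhood of $\varphi$,
$$\|X'\|\le\Psi'(\mathcal F(X))\|X'\|^2=-\frac d{dt}\Psi(\mathcal F(X)).$$
The right-hand side is non-negative and integrable on $(0,\infty)$. Hence the part of the trajectory inside the neighborhood has finite $L^2$ length. But by Theorem 1.2, the trajectory approaches $\varphi$ and then moves a fixed distance away along $\mathcal S$, infinitely many times. This is a contradiction. ∎

### 5.3. Proof of Theorem 1.4

Put $r=e^{-t}$, and let $X(t)$ be the trace of $X_r$ on $\mathbb S^+$. With $\nu=\|X'\|$, polar coordinates give
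$$\mathcal E(t):=\mathcal G(X_r)=\int_t^\infty e^{t-s}\Big(\tfrac12\nu(s)^2+\mathcal F(X(s))\Big)ds.\tag{5.1}$$

*Existence.* By (2.7) and (2.1), $\mathcal F\ge c\|\nabla X\|^2-C$ on $\mathcal K$. So $\mathcal G$ is coercive on the admissible class. Its principal part is convex. The remaining term is weakly continuous, because $W$ grows linearly, $|x|^{-2}\in L^{5/4}$, and $H^1$ embeds compactly in $L^5$. Hence minimizers exist. Let $X$ be one of them. Comparison with the $0$-homogeneous extension of $X_0$ gives $\mathcal E(0)\le\mathcal F(X_0)$.

*Monotonicity.* We use the usual inner variation; see [RSSS] for the same identity for weighted functionals of the form (5.1). Reparametrizations of $t$ preserve the constraint, and they give
$$\Big(e^{-t}\big(\mathcal F(X)-\tfrac12\nu^2\big)\Big)'=-e^{-t}\big(\tfrac12\nu^2+\mathcal F(X)\big)=(e^{-t}\mathcal E)'$$
in the sense of distributions. The function $e^{-t}(\mathcal F(X)-\frac12\nu^2)$ is integrable and $e^{-t}\mathcal E\to0$, so the constant of integration is zero. Therefore, almost everywhere,
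$$\mathcal E=\mathcal F(X)-\tfrac12\nu^2,\qquad\mathcal E'=-\nu^2.\tag{5.2}$$
This is hypothesis (a) of Proposition 2.6.

*Almost criticality.* Let $t$ be a time at which (5.2) holds and $\mathcal F(X(t))\le1$, and let $Y\in\mathcal K_R$. The map $X_r$ minimizes $\mathcal G$ for its own boundary values. We compare it with the path $s\mapsto X(t)+\min\{s,1\}(Y-X(t))$. With $c_1=1-e^{-1}$, (2.8) gives
$$\mathcal E(t)\le\mathcal F(X(t))-c_1\Big(\mathcal F(X(t))-\mathcal F(Y)-\tfrac58\|X(t)-Y\|^2\Big).$$
Since $2c_1>1$, (5.2) shows that $X(t)$ is $\nu(t)$-critical. This is hypothesis (b).

*The blow-ups.* By Proposition 2.6, $\mathcal E\to0$ and $\bar a(t)$ accumulates exactly on the unit circle. This proves (i). Let $t_n\to\infty$ with $\bar a(t_n)\to a_\infty$, and put $X_\infty=(u_0,a_\infty)$. By (5.1) and (2.7),
$$\int_0^\infty e^{-s}\big(\nu^2+\mathcal D(X)\big)(t_n+s)\,ds\to0.$$
Moreover, $\lambda_*(t)\to0$. By Lemma 2.1, the gradient of $X_{r_n}-X_\infty$ tends to zero in $L^2(B_1^+)$, and $X(t_n+\cdot)\to X_\infty$ in $L^1((0,1);L^2)$. Poincaré's inequality gives $X_{r_n}\to X_\infty$ in $H^1(B_1^+)$. This proves (ii) and (iii).

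Finally, suppose that a logarithmic epiperimetric inequality holds at some $\varphi\in\mathcal S$. This means that every trace $Y\in\mathcal K$ which is $L^2$-close to $\varphi$ and has small energy admits an extension with
$$\mathcal G\le\mathcal F(Y)-c\,\mathcal F(Y)^{1+\gamma},$$
for fixed $c>0$ and $\gamma\in[0,1)$. By minimality and (5.2), $\nu^2\ge c\,\mathcal E^{1+\gamma}$ at a.e. large time at which $X(t)$ is close to $\varphi$. When $\mathcal F(X(t))$ is not small, this follows from (5.2) alone. At all these times,
$$\nu\le-C\big(\mathcal E^{(1-\gamma)/2}\big)'.$$
So the curve $X(t)$ has finite length near $\varphi$, which contradicts (iii). ∎

## References

[AE] G. Akagi, M. Efendiev, *Allen–Cahn equation with strong irreversibility*, arXiv:1801.09450.

[BDL] J. Bolte, A. Daniilidis, A. Lewis, *The Łojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems*, SIAM J. Optim. 17 (2007).

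[B] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[CV1] M. Carducci, B. Velichkov, *An epiperimetric inequality for odd frequencies in the thin obstacle problem*, J. Funct. Anal. (2025).

[CV2] M. Carducci, B. Velichkov, *Uniqueness of one-phase cones with isolated singularity*, arXiv:2609.35175.

[CSV] M. Colombo, L. Spolaor, B. Velichkov, *On the asymptotic behavior of the solutions to parabolic variational inequalities*, arXiv:1809.06075.

[Co] M. Comninou, *The interface crack*, J. Appl. Mech. 44 (1977).

[ESV] M. Engelstein, L. Spolaor, B. Velichkov, *Uniqueness of the blowup at isolated singularities for the Alt–Caffarelli functional*, Duke Math. J. 169 (2020).

[FS] A. Figalli, J. Serra, *On the fine structure of the free boundary for the classical obstacle problem*, Invent. Math. 215 (2019).

[Mi] F. Mignot, *Contrôle dans les inéquations variationelles elliptiques*, J. Funct. Anal. 22 (1976).

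[Mu] N. I. Muskhelishvili, *Some basic problems of the mathematical theory of elasticity*, Noordhoff, 1953.

[PM] J. Palis, W. de Melo, *Geometric theory of dynamical systems*, Springer, 1982.

[PR] P. Poláčik, K. Rybakowski, *Nonconvergent bounded trajectories in semilinear heat equations*, J. Differential Equations 124 (1996).

[Ri] J. R. Rice, *Elastic fracture mechanics concepts for interfacial cracks*, J. Appl. Mech. 55 (1988).

[RSSS] R. Rossi, G. Savaré, A. Segatti, U. Stefanelli, *Weighted energy-dissipation principle for gradient flows in metric spaces*, J. Math. Pures Appl. 127 (2019).

[Ru] F. Rupp, *On the Łojasiewicz–Simon gradient inequality on submanifolds*, J. Funct. Anal. 279 (2020).

[SY] O. Savin, H. Yu, *Contact points with integer frequencies in the thin obstacle problem*, arXiv:2103.04013.

[S] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).

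[Wh] B. White, *Nonunique tangent maps at isolated singularities of harmonic maps*, Bull. Amer. Math. Soc. 26 (1992).

[Wi] M. L. Williams, *The stresses around a fault or crack in dissimilar media*, Bull. Seismol. Soc. Amer. 49 (1959).
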